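\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Dom}{D}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\PT}{\mathcal{PT}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}

\begin{document}

\title{\textbf{\Large Closed formula for the metric of Schr\"odinger operators with general boundary conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For Schr\"odinger operators on an interval, with any complex integrable potential and any two-point boundary conditions, we give a formula which involves no eigenvalues and yields a metric whenever a metric exists. The only exceptions are double eigenvalues and (anti)periodic conditions, where we prove that no continuous formula can succeed. For the Laplacian the formula is elementary and covers every non-self-adjoint quasi-Hermitian realization.
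\end{abstract}

\section{Introduction}

A non-Hermitian operator $H$ can serve as a quantum Hamiltonian if it becomes self-adjoint in an equivalent inner product $(\cdot,\Theta\,\cdot)$. This idea of Scholtz, Geyer and Hahne~\cite{GHS} underlies the physical interpretation of $\PT$-symmetric models. We call a bounded symmetric operator $\Theta$ a \emph{metric} for $H$ if $\Theta\ge cI$ with some $c>0$ and
\begin{equation}\label{quasi}
 \Theta\Dom(H)\subset\Dom(H^*),\qquad
 H^*\Theta\psi=\Theta H\psi\quad\text{for all }\psi\in\Dom(H).
\end{equation}
Our Hilbert space is $\Hilbert:=L^2((0,d))$, with the inner product linear in its second argument.

Few metrics are known explicitly. The basic example is the operator $H_{\alpha,\beta}\psi:=-\psi''$ with
\begin{equation}\label{Robin}
 \psi'(0)=h\,\psi(0),\qquad \psi'(d)=-\bar h\,\psi(d),\qquad
 h:=\beta-i\alpha,\quad \alpha,\beta\in\Real .
\end{equation}
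For $\beta=0$, Krej\v{c}i\v{r}\'{\i}k, B\'{\i}la and Znojil~\cite{KBZ} obtained a closed formula by summing a series of explicit eigenfunctions; this case was developed further in \cite{K,KSZ,KLZ}. For $\beta\ne0$ the eigenvalues solve a transcendental equation, and for $\beta<0$ they need not be real~\cite{KS}. The result closest to ours is due to Krej\v{c}i\v{r}\'{\i}k, Siegl and \v{Z}elezn\'y \cite[Sec.~4.5]{KSZ}, whose sign convention for $\beta$ we follow. They found explicit solutions of~\eqref{quasi} for general $\beta$, equal to the identity plus an integral operator, and proved positivity in regimes where the latter is small.

Explicit similarity transforms for certain other boundary conditions are given in~\cite{HKS}. For complex potentials there are perturbative formulae~\cite{BT} and series solutions of the equation for the kernel of $\Theta$~\cite{M}, among which the positive ones remain to be identified. The classical theory~\cite[Ch.~XIX]{DS} gives the existence of a metric in many cases, but only as a series over the unknown eigenfunctions.

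We look for a formula that is a metric \emph{whenever there is one}. For the model~\eqref{Robin} it reads as follows.

\begin{Theorem}\label{Thm.Robin}
Let $K$ be the integral operator with the kernel
\begin{equation}\label{K}
 K(x,y):=\frac{(h-\bar h)\,e^{-h(x-y)}+\bar h\,(1+hy)\big(1+h(d-x)\big)}{h\,d}
 \qquad\text{for } x>y,
\end{equation}
and $K(y,x):=\overline{K(x,y)}$; for $h=0$ put $K(x,y):=1/d$. Then $I+K$ satisfies~\eqref{quasi} for $H_{\alpha,\beta}$, and it is non-negative if and only if the spectrum of $H_{\alpha,\beta}$ is real. Moreover, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $I+K$ is a metric for $H_{\alpha,\beta}$;
\item[\rm(b)] $H_{\alpha,\beta}$ has a metric;
\item[\rm(c)] all eigenvalues of $H_{\alpha,\beta}$ are real and algebraically simple;
\item[\rm(d)] the function $f(\lambda):=\lambda-2\beta\sqrt\lambda\cot(d\sqrt\lambda)$ satisfies $f(\lambda)=\alpha^2+\beta^2$ and $f'(\lambda)>0$ at some real $\lambda\notin\{(j\pi/d)^2\}_{j\ge1}$.
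\end{itemize}
\end{Theorem}

Condition (d) always holds for $\beta>0$. For $\beta=0$ it is the hypothesis $\alpha d/\pi\notin\mathbb Z\setminus\{0\}$ of~\cite{KBZ}, and $I+K$ is the metric of that paper with the weight of the eigenfunction $e^{i\alpha x}$ doubled.

The method does not depend on solvability. From now on
\[
 H\psi:=-\psi''+V\psi,\qquad V\in L^1((0,d);\Com),
\]
subject to any two independent homogeneous linear conditions on $\psi(0)$, $\psi'(0)$, $\psi(d)$, $\psi'(d)$. One family of conditions needs separate attention:
\begin{equation}\label{delta}
 \psi(d)=\pm\psi(0),\qquad \psi'(d)=\pm\big(\psi'(0)+\gamma\psi(0)\big),\qquad\gamma\in\Com,
\end{equation}
with equal signs. For $\gamma=0$ these are the periodic and antiperiodic conditions.

We call $H$ \emph{admissible} if its boundary conditions are regular (see Section~\ref{Sec.H}) and its spectrum, with algebraic multiplicities, is symmetric about the real axis. Every $\PT$-symmetric operator with regular conditions is admissible. We call $H$ \emph{degenerate} if it has an eigenvalue of geometric multiplicity two or if its conditions are periodic or antiperiodic. Our general formula is
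\begin{equation}\label{Theta}
 \Theta:=\tfrac12\,\big(X_1N_1X_1^*+X_2N_2X_2^*\big),
\end{equation}
with the factors defined in~\eqref{XN}. They contain an auxiliary constant $\sigma$, which only has to be large enough for~\eqref{sigma}. For $V=0$ they are elementary. Otherwise they are given by convergent series of iterated integrals of $V$. No eigenvalue or eigenfunction enters.

\begin{Theorem}\label{Thm.main}
Let $V$ and the boundary conditions be arbitrary.
\begin{itemize}
\item[\rm(i)] If $H$ has a metric, then $H$ is admissible.
\item[\rm(ii)] If $H$ is admissible, then $\Theta$ is bounded, symmetric and satisfies~\eqref{quasi}. It is non-negative if the spectrum is real.
\item[\rm(iii)] Let $H$ be non-degenerate and have a metric. If the conditions are not of the form~\eqref{delta}, then $\Theta$ is a metric. If they are, then $(H^*+\sigma^2)\Theta$ is a metric.
\item[\rm(iv)] Non-degeneracy is automatic in {\rm(iii)} if the conditions are separated, and also if $V$ is real and $H\ne H^*$.
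\end{itemize}
\end{Theorem}

Thus the problem is solved completely for separated conditions with any complex potential, and for any conditions with a real potential. It is natural to ask whether non-degeneracy can be dropped altogether. The answer is negative. Let $\kappa(H)$ be the infimum of $\|\Theta'\|\,\|\Theta'^{-1}\|$ over all metrics $\Theta'$ for $H$, with $\kappa(H):=\infty$ if there is none.

\begin{Theorem}\label{Thm.sharp}
Let $H$ be degenerate and have a metric. Then there are admissible operators $H_n$, with the same eigenvalues and algebraic multiplicities as $H$, such that $\|V_n-V\|_\infty\to0$, the coefficients of their boundary conditions converge to those of $H$, and $\kappa(H_n)\to\infty$.
\end{Theorem}

Consequently, a bounded symmetric solution of~\eqref{quasi} that depends norm-continuously on admissible data cannot be a metric at any degenerate operator. Otherwise it would give metrics for the $H_n$ with bounded condition numbers.

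The idea behind~\eqref{Theta} is borrowed from Hermite. The roots $\lambda_n$ of a real polynomial are real and simple exactly when the form $\sum_n u(\lambda_n)^2$ is positive definite on real polynomials $u$ of lower degree, and this form can be computed without finding the roots. See~\cite{N} for the related use of B\'ezoutians as symmetrizers. We replace Newton's sums by a trace formula, of the kind known for quantum graphs~\cite{BE}, and handle the potential by the transformation operators of the Gelfand--Levitan--Marchenko theory~\cite{Mar}.

Section~\ref{Sec.H} fixes the setting and Section~\ref{Sec.spec} derives the trace formula. Section~\ref{Sec.norm} controls the normalization of the eigenfunctions. Theorems~\ref{Thm.Robin} and~\ref{Thm.main} are proved in Section~\ref{Sec.metric} and Theorem~\ref{Thm.sharp} in Section~\ref{Sec.deg}. Some consequences are collected in Section~\ref{Sec.end}.

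\section{The Hamiltonian}\label{Sec.H}

The domain of $H$ consists of the functions $\psi$ that satisfy the boundary conditions, with $\psi,\psi'$ absolutely continuous and $-\psi''+V\psi\in\Hilbert$. We use the following standard facts~\cite{Nai}. The operator $H$ is closed and densely defined, $H-\lambda$ is Fredholm of index zero for every $\lambda$, and $H^*$ is an operator of the same kind with potential $\bar V$. Its conditions are read off from Lagrange's identity; in particular, \eqref{delta} passes into itself with $\gamma$ conjugated.

A metric is built from eigenfunctions of the adjoint, so we work with the data of $L:=H^*$. Write $q:=\bar V$ and let the conditions of $L$ be
\[
 U_j\phi:=a_j\phi'(0)+b_j\phi(0)+c_j\phi'(d)+e_j\phi(d)=0,\qquad j=1,2.
\]
Let $r\in\{0,1,2\}$ be the rank of the matrix with rows $(a_j,c_j)$. After taking linear combinations, we assume that $a_j=c_j=0$ for $j>r$. With $[ab]:=a_1b_2-a_2b_1$ and similarly for other letters, put
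\[
 P(z):=[ca]z^2+([bc]+[ea])z+[be],\qquad p_0:=[ba]+[ec].
\]
The degree of $P$ is at most $r$. Let $p$ be the coefficient of $z^r$. The conditions of $L$, and those of $H$, are called \emph{regular} (in the sense of Birkhoff) if $p\ne0$. This can fail only for $r=1$.

Let $C,S$ solve $-\phi''+q\phi=\lambda\phi$ with $C(0)=S'(0)=1$ and $C'(0)=S(0)=0$. The characteristic determinant is
\begin{equation}\label{Delta}
\begin{aligned}
 \Delta(\lambda)&:=U_1(C)U_2(S)-U_1(S)U_2(C)\\
 &\phantom{:}=[ca]\,C'(d)+[bc]\,S'(d)+[ea]\,C(d)+[be]\,S(d)+p_0 .
\end{aligned}
\end{equation}
It is entire of order at most $1/2$ and its zeros are the eigenvalues of $L$. If $\Delta\not\equiv0$, then $L$ has compact resolvent and the order of a zero is the algebraic multiplicity~\cite{Nai}.

For $u,v\ge0$ with $u+v\le d$, define
\[
 g_0(u,v):=\frac12\int_0^uq,\qquad
 g_{n+1}(u,v):=\int_0^u\!\!\int_0^v q(s+t)\,g_n(s,t)\,dt\,ds .
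\]
By induction, $|g_n(u,v)|\le\frac12\|q\|_1^{n+1}u^n/n!$. Hence $G(x,t):=\sum_{n\ge0}g_n(\frac{x+t}2,\frac{x-t}2)$ is bounded for $|t|\le x\le d$. Set $G_\pm(x,t):=G(x,t)\pm G(x,-t)$ and
\[
 (T_\pm\psi)(x):=\psi(x)+\int_0^xG_\pm(x,t)\psi(t)\,dt,\qquad
 (J\psi)(x):=\int_0^x\psi .
\]
For $\lambda=k^2$ we have \cite[Sec.~1.2]{Mar}
\begin{equation}\label{transmutation}
 C=T_+\cos(k\,\cdot),\qquad S=T_-J\cos(k\,\cdot).
\end{equation}
These identities extend from continuous to integrable $q$ because both sides depend continuously on $q\in L^1$.

Let $(\Par\psi)(x):=\psi(d-x)$, and mark by a tilde the objects belonging to the potential $\Par q$. Constancy of the Wronskian of $\Par\tilde C$ and $S$ gives $S'(d)=\tilde C(d)$. We shall use the solutions
\begin{equation}\label{phi}
 \phi_j(\lambda):=U_j(S)\,C-U_j(C)\,S
 =a_jC-b_jS+c_j\Par\tilde C+e_j\Par\tilde S .
\end{equation}
They satisfy $U_j\phi_j=0$ and $U_1\phi_2=-U_2\phi_1=\Delta$. So at an eigenvalue both lie in $\ker(L-\lambda)$, and both vanish if and only if this kernel is two-dimensional.

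Finally, suppose that $\Theta'$ is a metric. Then $\Theta'^{1/2}H\Theta'^{-1/2}$ is symmetric, and the index property makes it self-adjoint. The spectral theorem yields:

\begin{Proposition}\label{Prop.similar}
If $H$ has a metric, then the eigenvalues of $L$ are real and semisimple, $L$ has a Riesz basis of normalized eigenfunctions, its spectral projections have norm at most $\kappa(H)^{1/2}$, and $\|(L-\lambda)^{-1}\|\le\kappa(H)^{1/2}/|\Im\lambda|$.
\end{Proposition}

\section{The spectrum}\label{Sec.spec}

Put $\lambda=-z^2$ with $z\neq0$. From~\eqref{transmutation} and variation of constants,
\begin{equation}\label{Laplace}
\begin{aligned}
 2e^{-zx}C(x)&=1+e^{-2zx}+\int_{-x}^xG_+(x,t)\,e^{-z(x-t)}dt,\\
 2z\,e^{-zx}S(x)&=1-e^{-2zx}+\int_{-x}^xG_-(x,t)\,e^{-z(x-t)}dt,\\
 2z^{-1}e^{-zd}C'(d)&=1-e^{-2zd}+\frac1z\int_0^dq(x)\big(1+e^{-2z(d-x)}\big)e^{-zx}C(x)\,dx .
\end{aligned}
\end{equation}
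Denote by $\hat m(z):=\int e^{-zt}m(dt)$ the Laplace transform of a measure on $[0,\infty)$. Division by $z$ corresponds to integration. Inserting~\eqref{Laplace} and $S'(d)=\tilde C(d)$ into~\eqref{Delta}, we therefore read off a measure $m_0$ such that
\begin{equation}\label{m}
 2z^{1-r}e^{-zd}\Delta(-z^2)=p+\hat m_0(z),\qquad\Re z>0 .
\end{equation}
It consists of a density of size $O(1+t)$ and of possible atoms at $d$ and $2d$. In particular, $\int e^{-st}|m_0|(dt)=O(1/s)$ as $s\to\infty$.

We first dispose of irregular conditions. Results of this type are known in much greater generality~\cite{Min}, but our case has a short proof.

\begin{Lemma}\label{Lem.regular}
If $H$ has a metric, then $p\ne0$.
\end{Lemma}
\begin{proof}
Suppose that $p=0$, so that $r=1$, and let $z\to\infty$ with $\arg z=\pi/4$. By~\eqref{m}, $\Delta(-z^2)=O(|e^{zd}|/|z|)$. The function $\phi_2=-b_2S+e_2\Par\tilde S$ has $(b_2,e_2)\ne0$, and its two terms concentrate at opposite endpoints. Hence~\eqref{Laplace} gives $\|\phi_2\|\ge c\,|e^{zd}|\,|z|^{-3/2}$ with $c>0$.

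By reflection we may assume $a_1\ne0$. Take a smooth $\eta$ equal to $1$ near $0$ and vanishing on $[1,\infty)$, and put $\chi(x):=\eta(|z|x)S(x)/a_1$. Then $U_1\chi=1$ and $U_2\chi=0$. On the support of $\chi$ we have $S=O(1/|z|)$ and $S'=O(1)$. Therefore
\[
 \|\chi\|=O(|z|^{-3/2}),\qquad \|-\chi''+(q+z^2)\chi\|=O(|z|^{1/2}).
\]
So $u:=\phi_2-\Delta(-z^2)\chi$ is a non-zero element of $\Dom(L)$ with $\|(L+z^2)u\|=O(|z|)\|u\|$. Since $|\Im z^2|=|z|^2$, this contradicts Proposition~\ref{Prop.similar}.
\end{proof}

From now on $p\ne0$. Put $m:=m_0/p$ and fix $\sigma>0$ with
\begin{equation}\label{sigma}
 \int_0^\infty e^{-\sigma t}\,|m|(dt)<1 .
\end{equation}
Then the series of convolution powers in
\begin{equation}\label{w}
 w(dt):=(r-1)\,dt+t\sum_{n=1}^\infty\frac{(-1)^n}{n}\,m^{*n}(dt)
\end{equation}
converges in total variation with the weight $e^{-(\sigma+1)t}$.

Let $\lambda_n=k_n^2$ be the zeros of $\Delta$, repeated according to multiplicity. By~\eqref{m} and~\eqref{sigma}, $|\Im k_n|<\sigma$. In particular, real eigenvalues exceed $-\sigma^2$.

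Consider a disc of fixed radius centred at $\sigma+is$, with $s$ real and $|s|$ large. On this disc $\Delta(-z^2)=O(|s|^{r-1})$ by~\eqref{Laplace}, while at the centre $|\Delta(-z^2)|\ge c|s|^{r-1}$ by~\eqref{m}. Jensen's formula shows that the number of $k_n$ with $|\Re k_n-s|\le1$ is bounded uniformly in $s$. For such a sequence in a horizontal strip, the Plancherel--P\'olya inequality~\cite[Ch.~2]{Y} gives
\begin{equation}\label{Bessel}
 \sum_n\Big|\int_0^d\psi(x)\,e^{\pm ik_nx}dx\Big|^2\le\mathrm{const}\,\|\psi\|^2,\qquad\psi\in\Hilbert .
\end{equation}

For $\psi\in\Hilbert$, let $\psi_+$ and $\psi_-$ be its even and odd extensions to $(-d,d)$, continued by zero to $\Real$. Define bounded operators in $\Hilbert$ by
\begin{equation}\label{N}
 (N_\pm\psi)(x):=\psi(x)+\frac1{2d}\int_{(0,2d)}\big[\psi_\pm(x-t)+\psi_\pm(x+t)\big]\,w(dt).
\end{equation}
The next lemma allows us to sum over the eigenvalues without knowing them.

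\begin{Lemma}\label{Lem.sum}
With strong convergence,
\[
 N_+=\frac2d\sum_n\cos(k_n\cdot)\,\big(\cos(\bar k_n\cdot),\cdot\big),\qquad
 N_-=\frac2d\sum_n\sin(k_n\cdot)\,\big(\sin(\bar k_n\cdot),\cdot\big).
\]
\end{Lemma}
\begin{proof}
We compute the logarithmic derivative of $\Delta(-z^2)$ from Hadamard's product and from~\eqref{m}. On the line $\Re z=\sigma+1$ this gives
\begin{equation}\label{log}
 \sum_n\frac{2z}{z^2+k_n^2}=d+\hat w(z).
\end{equation}
The $n$th term is the Laplace transform of $2\cos(k_nt)$. Let $\vartheta\in C_0^\infty(\Real)$ be even. Multiply~\eqref{log} by $(2\pi i)^{-1}\int_\Real\vartheta(t)e^{zt}dt$, which decreases rapidly along the line, and integrate over the line. We may integrate term by term: we have $|z\pm ik_n|\ge1$, hence $|z\pm ik_n|\ge(1+|k_n|)/(2+|z|)$, and $\sum_n(1+|k_n|)^{-2}<\infty$. Fourier inversion yields
\[
 \sum_n\int_\Real\vartheta(t)\cos(k_nt)\,dt
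 =d\,\vartheta(0)+\frac12\int_0^\infty\big[\vartheta(t)+\vartheta(-t)\big]\,w(dt).
\]
Both sides vanish for odd $\vartheta$, so this holds for all test functions. The choice $\vartheta(t)=\psi_\pm(x-t)$ proves the claimed identities pointwise for $\psi\in C_0^\infty((0,d))$. By~\eqref{Bessel}, the two series converge strongly to bounded operators, and the lemma follows by density.
\end{proof}

If $V=0$, everything is elementary. Indeed, $T_\pm=\tilde T_\pm=I$ and
\[
 \Delta(-z^2)=\frac{P(z)\,e^{zd}}{2z}
 \left(1+\frac{2p_0z}{P(z)}\,e^{-zd}-\frac{P(-z)}{P(z)}\,e^{-2zd}\right).
\]
Expand the logarithm for large $\Re z$. The terms containing $e^{-2zd}$ or higher powers correspond to measures supported in $[2d,\infty)$. Hence
\begin{equation}\label{w.free}
 w(dt)=\Big(\sum_{P(\zeta)=0}e^{\zeta t}-1\Big)dt-t\,m_1(dt)\quad\text{on }(0,2d),
 \qquad \hat m_1(z)=\frac{2p_0z\,e^{-zd}}{P(z)}.
\end{equation}
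Here the roots are counted with multiplicity, and $m_1$ is found by partial fractions.

\section{Special normalization}\label{Sec.norm}

Lemma~\ref{Lem.sum} suggests normalizing the eigenfunctions as in~\eqref{phi}. We have to check that their norms are then under control. Put
\[
 \rho_j(\lambda):=\begin{cases}1&\text{if } j\le r,\\ \lambda+\sigma^2&\text{if } j>r,\end{cases}
 \qquad
 \Gamma(\lambda):=\sum_{j=1}^2\rho_j(\lambda)\,\|\phi_j(\lambda)\|^2 .
\]

We begin with the conditions~\eqref{delta}. Write $\Phi:=(\phi,\phi')^\top$ and let $Y(\lambda)$ be the transfer matrix, so that $\Phi(d)=Y(\lambda)\Phi(0)$ for solutions. For conditions of the form $\Phi(d)=M\Phi(0)$ with $\det M=1$, set $A(\lambda):=M^{-1}Y(\lambda)$. Then $\Delta$ is a non-zero constant multiple of $\det(A-I)=2-\tr A$. For real $k\ne0$, let
\[
 E:=\begin{pmatrix}1&1\\ ik&-ik\end{pmatrix},\qquad
 \Sigma:=\diag(1,-1),\qquad B_k(\zeta):=E^{-1}A(k^2+\zeta)E .
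\]

\begin{Lemma}\label{Lem.B}
Let $L$ have the conditions~\eqref{delta}, and let $|k|\to\infty$ through real values for which $k^2$ is an eigenvalue. Then each entry of $B_k(0)-I$ has modulus $(|\gamma|+o(1))/(2|k|)$. For fixed $\zeta$,
\[
 B_k(\zeta)=B_k(0)+\frac{i\zeta d}{2k}\,\Sigma+o(1/k).
\]
\end{Lemma}
\begin{proof}
For $\lambda=k^2+\zeta$, the substitution $\Phi(x)=Ee^{ikx\Sigma}u(x)$ gives
\begin{equation}\label{u}
 u'=\frac{q-\zeta}{2ik}\begin{pmatrix}1&e^{-2ikx}\\-e^{2ikx}&-1\end{pmatrix}u .
\end{equation}
One iteration and the Riemann--Lebesgue lemma lead to
\[
 B_k(\zeta)=\pm\left[I-\frac{\gamma}{2ik}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\right]
 e^{ikd\Sigma}\left[I+\frac{\int_0^dq-\zeta d}{2ik}\,\Sigma+o(1/k)\right].
\]
This gives the moduli of the off-diagonal entries. The matrix $B_k(0)$ has determinant $1$ and eigenvalue $1$, so $B_k(0)-I$ is nilpotent. The square of each of its diagonal entries is thus minus the product of the off-diagonal ones. This proves the first claim. It also shows that $\pm e^{ikd\Sigma}\to I$, whence the second claim.
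\end{proof}

We write $\asymp$ for two-sided bounds with positive constants.

\begin{Proposition}\label{Prop.norm}
Let $H$ be non-degenerate, with regular conditions and real spectrum. Then $(\lambda_n+\sigma^2)\Gamma(\lambda_n)\asymp1$ for the conditions~\eqref{delta}, and $\Gamma(\lambda_n)\asymp1$ for all other conditions.
\end{Proposition}
\begin{proof}
Every $\Gamma(\lambda_n)$ is positive, since $\lambda_n>-\sigma^2$ and $\phi_1(\lambda_n),\phi_2(\lambda_n)$ do not both vanish. It remains to consider $\lambda=k^2$ with $k\to+\infty$. Then $C=\cos(k\,\cdot)+O(1/k)$ and $kS=\sin(k\,\cdot)+O(1/k)$ uniformly. Let $(s_j,t_j):=(a_j,c_j)$ for $j\le r$ and $(s_j,t_j):=(b_j,e_j)$ for $j>r$. From~\eqref{phi},
\[
 \Gamma(k^2)=\frac d2\sum_{j=1}^2\Big(|s_j+t_j|^2\cos^2\frac{kd}2+|s_j-t_j|^2\sin^2\frac{kd}2\Big)+O(1/k).
\]
Thus $\Gamma(k^2)\asymp1$ unless $t_j=\mp s_j$ for both $j$ with a common sign. In that event the two pairs are proportional. This forces $r=1$, and the conditions are of the form~\eqref{delta}.

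In the case~\eqref{delta}, non-degeneracy gives $\gamma\ne0$. We may take $(U_2\phi,U_1\phi)^\top=M^{-1}\Phi(d)-\Phi(0)$. Indeed, rescaling the forms or adding a multiple of $U_2$ to $U_1$ preserves $\Gamma$ up to $\asymp$ for large $k$. Since $C$ and $kS$ are asymptotically orthogonal, with squared norms tending to $d/2$, the first expression in~\eqref{phi} gives
\[
 \Gamma(k^2)\asymp|U_2C|^2+k^2|U_2S|^2+k^{-2}|U_1C|^2+|U_1S|^2 .
\]
The right-hand side is the squared Hilbert--Schmidt norm of
\[
 \diag(1,k)^{-1}\big(A(k^2)-I\big)\diag(1,k),
\]
and this matrix is unitarily equivalent to $B_k(0)-I$. By Lemma~\ref{Lem.B}, $\Gamma(k^2)\asymp k^{-2}$ at large eigenvalues.
\end{proof}

\section{The metric}\label{Sec.metric}

The factors in~\eqref{Theta} are defined by
\begin{equation}\label{XN}
\begin{aligned}
 X_j&:=a_jT_++c_j\Par\tilde T_++(e_j\Par\tilde T_--b_jT_-)J,
 & N_j&:=N_+ &&(j\le r),\\
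 X_j&:=e_j\Par\tilde T_--b_jT_-,
 & N_j&:=N_-+\sigma^2JN_+J^* &&(j>r).
\end{aligned}
\end{equation}
By~\eqref{transmutation} and~\eqref{phi}, $X_j\cos(k\,\cdot)=\phi_j(k^2)$ for $j\le r$. For $j>r$ we have $X_jJ\cos(k\,\cdot)=\phi_j(k^2)$ and $X_j\sin(k\,\cdot)=k\phi_j(k^2)$. In both cases Lemma~\ref{Lem.sum} gives the strongly convergent expansion
\begin{equation}\label{series}
 X_jN_jX_j^*=\frac2d\sum_n\rho_j(\lambda_n)\,\phi_j(\lambda_n)\,\big(\phi_j(\bar\lambda_n),\cdot\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm.main}]
Part (i) follows from Proposition~\ref{Prop.similar} and Lemma~\ref{Lem.regular}.

(ii) All factors in~\eqref{Theta} are bounded. Taking the adjoint of a term in~\eqref{series} replaces $\lambda_n$ by $\bar\lambda_n$. For admissible $H$ this permutes the terms. The associated sesquilinear series converges absolutely by~\eqref{Bessel}, so $\Theta$ is symmetric.

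Since $\bar\lambda_n$ is an eigenvalue of $L$, we have $(\phi_j(\bar\lambda_n),H\psi)=\lambda_n(\phi_j(\bar\lambda_n),\psi)$ for $\psi\in\Dom(H)$. Hence every partial sum of~\eqref{series} satisfies~\eqref{quasi}. As $L$ is closed, so does the strong limit. If the spectrum is real, all the terms are non-negative.

(iii) By Proposition~\ref{Prop.similar} and non-degeneracy, the eigenvalues are real and simple, and the normalized eigenfunctions $u_n$ of $L$ form a Riesz basis. Thus $\sum_n|(u_n,\psi)|^2\asymp\|\psi\|^2$. Each $\phi_j(\lambda_n)$ is a multiple of $u_n$, so
\begin{equation}\label{diagonal}
 \Theta=\frac1d\sum_n\Gamma(\lambda_n)\,u_n(u_n,\cdot).
\end{equation}
Outside the case~\eqref{delta}, this is a metric by Proposition~\ref{Prop.norm}. In the case~\eqref{delta}, the same proposition and the argument of (ii) show that the series with coefficients $(\lambda_n+\sigma^2)\Gamma(\lambda_n)$ converges strongly to a metric. Since $L$ is closed, $\Theta$ maps $\Hilbert$ into $\Dom(L)$ and this metric equals $(L+\sigma^2)\Theta$.

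(iv) Separated conditions are not (anti)periodic, and the condition at $0$ determines an eigenfunction up to a factor. Now let $V$ be real and let $H$ be degenerate with a metric. If $\mu$ is a double eigenvalue, then $\mu$ is real and every solution at $\mu$ satisfies the conditions of $L$. These therefore read $\Phi(d)=Y(\mu)\Phi(0)$. Otherwise they read $\Phi(d)=\pm\Phi(0)$. In either case the matrix is real with determinant one, so $L$ is self-adjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.Robin}]
Here $U_1\phi=\phi'(0)-\bar h\phi(0)$ and $U_2\phi=\phi'(d)+h\phi(d)$. Thus $r=2$, $P(z)=-(z+h)(z+\bar h)$, $p_0=0$ and
\begin{equation}\label{Delta.Robin}
 \Delta(k^2)=(k^2-|h|^2)\frac{\sin kd}k-2\beta\cos kd=\frac{\sin kd}{k}\,\big(f(k^2)-|h|^2\big).
\end{equation}
In particular, $H_{\alpha,\beta}$ is admissible. We have $X_1=I+\bar hJ$ and $X_2=\Par(I+hJ)$. By~\eqref{w.free}, $w$ has the real density $e^{-ht}+e^{-\bar ht}-1$ on $(0,2d)$.

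We first show that $\Theta=I+K$. This is immediate for $h=0$. For $h\ne0$, put $\ell:=d+1/h+1/\bar h$ and let $\tau$ be the even function with
\[
 \tau(t)=\frac{e^{-ht}-1}{2h^2}+\frac{e^{-\bar ht}-1}{2\bar h^2}+\frac{\ell t}2-\frac{t^2}4,\qquad t\ge0 .
\]
Then $\tau''=d\,\delta+\frac12(e^{-h|t|}+e^{-\bar h|t|}-1)$, so $N_+$ has the distributional kernel $[\tau''(x-y)+\tau''(x+y)]/d$. Consequently $JN_+J^*$ has the kernel $[\tau(x+y)-\tau(x-y)]/d$, and $X_1N_+X_1^*$ has the kernel
\[
 \frac1d\,(\partial_x+\bar h)(\partial_y+h)\big[\tau(x+y)-\tau(x-y)\big].
\]
Its singular part is $\delta(x-y)$. For $x>y$ the differential operator annihilates three of the four exponentials in the bracket. What remains of the bracket is $y(\ell-x)-e^{-h(x-y)}/(2h^2)$, and this produces~\eqref{K}. By symmetry, $X_1N_+X_1^*=I+K$. The regular part of the kernel of $X_2N_+X_2^*$ is
\[
 \overline{K(d-x,d-y)}=K(d-y,d-x)=K(x,y).
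\]
Hence $\Theta=X_1N_+X_1^*=I+K$.

Theorem~\ref{Thm.main} now gives~\eqref{quasi}, the equivalence of (a) and (b), and non-negativity for real spectrum. Suppose that $\lambda$ is a non-real eigenvalue, and let $\Pi_\lambda$ denote the Riesz projection of $L$. Put
\[
 \psi:=\frac{\Pi_\lambda^*\phi_1(\lambda)}{\|\phi_1(\lambda)\|^2}
 -\frac{\Pi_{\bar\lambda}^*\phi_1(\bar\lambda)}{\|\phi_1(\bar\lambda)\|^2}.
\]
Then $(\phi_1(\lambda_n),\psi)$ equals $1$ for $\lambda_n=\lambda$, equals $-1$ for $\lambda_n=\bar\lambda$, and vanishes otherwise. By~\eqref{series}, $(\psi,\Theta\psi)<0$.

Next, (b) implies (c) by Proposition~\ref{Prop.similar}. The converse is the known fact that a Robin Laplacian with real simple spectrum is similar to a self-adjoint operator \cite[Prop.~2.1]{KSZ}.

It remains to compare (c) and (d). For $\beta=0$ their equivalence is clear from~\eqref{Delta.Robin}. For $\beta\ne0$, no $\nu_j:=(j\pi/d)^2$ with $j\ge1$ is an eigenvalue, so the eigenvalues are the roots of $f=|h|^2$, with multiplicities. The partial fraction expansion of the cotangent gives
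\begin{equation}\label{divided}
 \frac{f(\lambda)-f(\lambda')}{\lambda-\lambda'}
 =1+\frac{\beta}{|\beta|}\sum_{j=1}^\infty v_j(\lambda)v_j(\lambda'),
 \qquad v_j(\lambda):=\frac{\sqrt{4|\beta|\nu_j/d}}{\nu_j-\lambda},
\end{equation}
with $f'(\lambda)$ on the left if $\lambda'=\lambda$. If $\lambda$ is a non-real or multiple root, the left-hand side vanishes for $\lambda'=\bar\lambda$. For $\beta>0$ this is impossible and $f'>0$ on the real axis away from the poles, so (c) and (d) both hold.

Let $\beta<0$. A non-real or multiple root then has $\|v(\lambda)\|_{\ell^2}=1$. If $\lambda_*$ is as in (d), then $\|v(\lambda_*)\|_{\ell^2}<1$. Any other root satisfies $\sum_jv_j(\lambda)v_j(\lambda_*)=1$ by~\eqref{divided}, and so $\|v(\lambda)\|_{\ell^2}>1$. This proves (c).

Conversely, assume that (c) holds and (d) fails. Then $f'<0$ at all roots, so each interval $(\nu_j,\nu_{j+1})$ contains at most one. There is none in $(-\infty,\nu_1)$, since $f(\lambda)\to-\infty$ as $\lambda\to-\infty$. The disc $|\lambda|<(n+\frac12)^2\pi^2/d^2$ thus contains at most $n$ roots. But Rouch\'e's theorem, comparing~\eqref{Delta.Robin} with $k\sin kd$, gives $n+1$ roots for large $n$, a contradiction.
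\end{proof}

\section{The degenerate cases}\label{Sec.deg}

We use the Darboux--Crum transformation~\cite{Crum} with two Floquet solutions, a device from the inverse spectral theory of Hill's equation~\cite{FIT}. That the Riesz basis property is delicate for (anti)periodic conditions is well known; see~\cite{GT}.

If $H$ is degenerate, the conditions of $L$ have the form $\Phi(d)=M\Phi(0)$ with $\det M=1$. Let $f_1,f_2$ be solutions for $\lambda=\mu_1,\mu_2$ whose initial vectors are eigenvectors of $A(\mu_1),A(\mu_2)$, respectively. Suppose that $W:=f_1f_2'-f_1'f_2$ has no zero in $[0,d]$, and put
\begin{equation}\label{omega}
 \omega:=\frac{W'}W=(\mu_1-\mu_2)\frac{f_1f_2}W,\qquad
 \text{so that}\qquad\omega'=(\mu_1-\mu_2)\frac{(f_1f_2)'}W-\omega^2 .
\end{equation}
Define $D(\lambda):=\diag(\mu_1-\lambda,\mu_2-\lambda)$ and
\[
 F:=\begin{pmatrix}f_1&f_2\\f_1'&f_2'\end{pmatrix},\qquad
 Q:=\begin{pmatrix}1&0\\-\omega&1\end{pmatrix},\qquad
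 Z:=QFDF^{-1}.
\]
Let $L^\sharp$ have the potential $q^\sharp:=q-2\omega'$ and the boundary matrix $M^\sharp:=Q(d)MQ(0)^{-1}$. The entry $M_{12}$ is unchanged, and if it vanishes, so is the diagonal of $M$. Hence $r$ and regularity are preserved.

Let $\phi$ be a solution at $\lambda$ and write $(\chi,\xi)^\top:=FDF^{-1}\Phi$. Differentiation gives
\[
 \chi'=\xi-\omega\chi,\qquad \xi'=(q-\lambda-W''/W)\chi+\omega\xi .
\]
Therefore $-\chi''+q^\sharp\chi=\lambda\chi$ and $(\chi,\chi')^\top=Z\Phi$. Moreover, $F(d)=MF(0)\Lambda$ with $\Lambda$ diagonal, which implies $Z(d)M=M^\sharp Z(0)$. We conclude that
\begin{equation}\label{conjugate}
 A^\sharp(\lambda)=Z(0)\,A(\lambda)\,Z(0)^{-1},\qquad\lambda\ne\mu_1,\mu_2 .
\end{equation}
So $\tr A^\sharp=\tr A$ identically, and $L^\sharp$ has the same eigenvalues and algebraic multiplicities as $L$.

\begin{proof}[Proof of Theorem~\ref{Thm.sharp}]
The operators $H_n$ will be of the form $(L^\sharp)^*$. By the above, they are admissible and have the required spectrum.

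\emph{Case 1: $L$ has a double eigenvalue $\mu_1$.} Then $A(\mu_1)=I$. Since $\mu_1$ is semisimple, $\det(A-I)$ has a zero of order exactly two there, so the derivative $\dot A(\mu_1)$ is not zero. It is traceless because $\det A=1$, and hence not a multiple of $I$.

Let $\mu_2\to\mu_1$, $\mu_2\ne\mu_1$, along a sequence for which some unit eigenvectors of $A(\mu_2)$ converge. Take these as the initial vectors of $f_2$. Fix an initial vector of $f_1$ which is neither parallel to their limit nor an eigenvector of $\dot A(\mu_1)$. Then $W$ tends uniformly to a non-zero constant. By~\eqref{omega}, $\|q^\sharp-q\|_\infty\to0$ and $M^\sharp\to M$.

Let $b(\lambda)$ be the $(2,1)$ entry of $F(0)^{-1}A(\lambda)F(0)$. Then $b(\mu_1)=0$, and $\dot b(\mu_1)\ne0$ by the choice of $f_1$. According to~\eqref{conjugate}, the $(2,1)$ entry of $A^\sharp(\lambda)$ in the basis of the columns of $Q(0)F(0)$ is
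\[
 b(\lambda)\,\frac{\mu_2-\lambda}{\mu_1-\lambda}\ \longrightarrow\ (\mu_1-\mu_2)\,\dot b(\mu_1)\ne0
 \qquad\text{as }\lambda\to\mu_1 .
\]
Thus $A^\sharp(\mu_1)\ne I$. The eigenvalue $\mu_1$ of $L^\sharp$ has algebraic multiplicity two and geometric multiplicity one, so $\kappa((L^\sharp)^*)=\infty$.

\emph{Case 2: $M=\pm I$ and there is no double eigenvalue.} All eigenvalues are then algebraically simple. Fix $\varepsilon\in(0,1)$ and let $k^2\to\infty$ through the eigenvalues. Normalize the eigenfunction by $\Phi(0)=Eu$, where $u=(u_1,u_2)^\top$ is a unit vector. Choose the sign of $k$ so that $|u_1|\le|u_2|$.

Take $\mu_1:=k^2+\varepsilon$ and $\mu_2:=k^2+1$. Lemma~\ref{Lem.B} with $\gamma=0$ gives $k(B_k(\zeta)-I)\to\frac12i\zeta d\,\Sigma$. For $\zeta=\varepsilon$ and $\zeta=1$, the matrix $B_k(\zeta)$ therefore has eigenvectors tending to the two coordinate vectors. In view of~\eqref{u}, we can choose $f_1,f_2$ so that, uniformly in $x$,
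\[
 F(x)=Ee^{ikx\Sigma}\big(I+o(1)\big),\qquad\text{while}\qquad\Phi(x)=Ee^{ikx\Sigma}\big(u+o(1)\big).
\]
Then $W=-2ik(1+o(1))$, $f_1f_2=1+o(1)$ and $(f_1f_2)'=o(k)$. By~\eqref{omega}, $\|q^\sharp-q\|_\infty\to0$. Both $f_1f_2$ and $W$ are multiplied by $\det\Lambda$ between $0$ and $d$, so $\omega(d)=\omega(0)$ and $M^\sharp=M$.

The eigenfunction of $L^\sharp$ at the simple eigenvalue $k^2$ is
\[
 \chi(x)=\varepsilon u_1e^{ikx}+u_2e^{-ikx}+o(1),
\]
and that of $(L^\sharp)^*$ is $\bar\chi$. The norm of the spectral projection is therefore
\[
 \frac{\|\chi\|^2}{\big|\int_0^d\chi^2\big|}
 =\frac{\varepsilon^2|u_1|^2+|u_2|^2+o(1)}{|2\varepsilon u_1u_2+o(1)|}
 \ge\frac1{3\varepsilon}
\]
for large $|k|$. By Proposition~\ref{Prop.similar}, $\kappa((L^\sharp)^*)\ge(3\varepsilon)^{-2}$. It remains to take $\varepsilon=1/n$ and, for each $n\ge2$, a sufficiently large eigenvalue.
\end{proof}

\section{Concluding remarks}\label{Sec.end}

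\subsection{Other boundary conditions for the Laplacian}
For $V=0$ and any two-point conditions, Theorem~\ref{Thm.main} leaves three possibilities: $H$ is self-adjoint, $H$ has no metric, or a metric is given in elementary terms by \eqref{Theta}, \eqref{N}, \eqref{w.free} and~\eqref{XN}.

By Hadamard's product and~\eqref{m}, an operator with regular conditions is admissible exactly when $\Delta/p$ is real on the real axis. For the general Robin conditions $\psi'(0)=h_0\psi(0)$, $\psi'(d)=-h_1\psi(d)$, this means that $h_0+h_1$ and $h_0h_1$ are real. Then either both constants are real or $h_1=\bar h_0$. So Theorem~\ref{Thm.Robin} already covers every non-self-adjoint Robin Laplacian that has a metric.

\subsection{Convergence of the perturbation series}
Fix regular conditions. The series for $G$ converges uniformly on bounded sets of potentials in $L^1$. So does the series~\eqref{w} in total variation on $(0,2d)$, because $\int e^{-st}|m|(dt)\to0$ uniformly on such sets as $s\to\infty$. For fixed $r$ and $\sigma$, the operator~\eqref{Theta} is therefore norm-continuous in $V$, and likewise in the coefficients of regular conditions.

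For $V=V_0+\epsilon V_1$ with real $\epsilon$, the same bounds show that~\eqref{Theta} is a power series in $\epsilon$ with infinite radius of convergence. One value of $\sigma$ serves for any bounded range of $\epsilon$. For example, for the $\PT$-symmetric square well with Dirichlet conditions, treated perturbatively in~\cite{BT,M}, the series yields a metric at every coupling in that range for which one exists.

\subsection{Double eigenvalues}
If one gives up continuity and accepts finitely many spectral data, double eigenvalues can be included. Let $H$ have a metric and conditions that are not (anti)periodic. The estimates for large eigenvalues in the proof of Proposition~\ref{Prop.norm} still apply. Hence there are only finitely many double eigenvalues, and they are exactly the ones with vanishing coefficients in~\eqref{diagonal}. Adding the orthogonal projections onto the corresponding eigenspaces of $H^*$ to the operator of Theorem~\ref{Thm.main}(iii) gives a metric. Only (anti)periodic problems with non-real potentials are left without a formula here, and Theorem~\ref{Thm.sharp} excludes a continuous one for them.

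\end{document}
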